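\documentclass[11pt]{article}

\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Tur\'an number of sparse spanning graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $H$ be an $n$-vertex graph with minimum degree $\delta>0$ and maximum
degree $\Delta$. Alon and Yuster showed that if $n$ is large and
$\Delta\le\sqrt n/200$, then the largest number of edges in an $n$-vertex
graph with no copy of $H$ is $\binom{n-1}{2}+\delta-1$. We give a short,
deterministic and self-contained proof. It applies to every $n$ and requires
only $\Delta\le\sqrt{n/2}-2$, a condition that is best possible up to the
additive constant.
\end{abstract}

\section{Introduction}

By a theorem of Ore \cite{Ore}, $\binom{n-1}{2}+2$ edges force a Hamilton
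cycle in a graph on $n$ vertices, and one edge fewer does not suffice. Write
$ex(n,H)$ for the largest size of an $n$-vertex graph with no copy of $H$.
Glebov, Person and Weps \cite{GPW} extended Ore's theorem to hypergraphs, and
proposed a bound on $ex(n,H)$ for all spanning $H$ of bounded degree. Alon and
Yuster \cite{AY} confirmed their conjecture for graphs. They proved that
$ex(n,H)=\binom{n-1}{2}+\delta(H)-1$ whenever $n$ is sufficiently large and
$H$ is an $n$-vertex graph with $\delta(H)>0$ and $\Delta(H)\le\sqrt n/200$.
(The journal version of \cite{AY} has $40$ in place of $200$; we refer to the
later, corrected version.) Their proof reserves random independent sets,
controls them by Chernoff bounds, and builds the embedding in four stages, the
last of which uses Hall's theorem.

Kostochka, McConvey and Yager \cite{KMY} subsequently strengthened this result
and characterized the cases in which it is sharp; we return to their work in
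Section 4. A spectral analogue was obtained by Liu and Ning \cite{LN}.

Here we prove the following form of the Alon--Yuster theorem, using only a
greedy procedure and a count of edges.

\begin{theorem}
\label{t:main}
Let $H$ be a graph on $n$ vertices with minimum degree $\delta\ge1$ and maximum
degree $\Delta\le\sqrt{n/2}-2$. Then $ex(n,H)=\binom{n-1}{2}+\delta-1$.
\end{theorem}

The hypothesis on $\Delta$ is equivalent to $n\ge2(\Delta+2)^2$. As
$2(\Delta+2)^2\le18\Delta^2$, it holds whenever $\Delta\le\sqrt n/5$. Thus
Theorem \ref{t:main} contains both versions of the theorem in \cite{AY}, with
no assumption that $n$ is large.

The proof borrows two ideas. The first is the opening move of \cite{AY}: a
vertex of largest degree $D$ in the graph of missing edges is matched to a
vertex of smallest degree in $H$, whose neighborhood is then covered by an
independent set. As in \cite{AY}, we go on to treat vertices in order of
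degree. The second is the exchange argument of Sauer and Spencer \cite{SS} (see
also Catlin \cite{Catlin}); a version that counts the forbidden exchanges by
degree sums is due to Kaul and Reiniger \cite{KR}. Our observation is that
after the opening move, exchanges alone finish the proof. The delicate step is
the insertion of a leaf. If $D$ is small, few exchanges are forbidden because
all degrees are small. If $D$ is large, the opening move has disposed of $D$
edges, and the remaining edges are too few to forbid every exchange.

A variant of a construction from \cite{AY} shows that the term $-2$ in Theorem
\ref{t:main} cannot be dropped.

\begin{proposition}
\label{p:tight}
Let $\Delta\ge2$ and $n=2\Delta^2+\Delta-1$, so that $\Delta<\sqrt{n/2}$. There
is a $\Delta$-regular graph $H$ on $n$ vertices with
$ex(n,H)>\binom{n-1}{2}+\delta(H)-1$.
\end{proposition}

We prove Theorem \ref{t:main} in Section 2 and Proposition \ref{p:tight} in
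Section 3, and close with some remarks in Section 4.

\section{Proof of the main result}

A clique on $n-1$ vertices plus a vertex of degree $\delta-1$ contains no copy
of $H$, which gives the lower bound. For the upper bound, put $m=n-\delta-1$,
write $H=(W,F)$, and let $G=(V,E)$ be the complement of an $n$-vertex graph
with at least $\binom{n-1}{2}+\delta$ edges. Then $|E|\le m$. A {\em packing}
of a set $P\subseteq V$ is an injection $f:P\to W$ that sends no edge of $G[P]$
to an edge of $H$. We have to find a packing of $V$.

Let $d(v)$ denote the degree of $v$ in $G$, and let $v_1$ be a vertex of
maximum degree $D$. Since $G$ has at least $n-m=\delta+1$ components, there is
a set $A=\{v_1,\ldots,v_{\delta+1}\}$ whose vertices lie in distinct
components. Label the other vertices so that
$d(v_{\delta+2})\ge\cdots\ge d(v_n)$. All the counting is contained in one
lemma.

\begin{lemma}
\label{l:count}
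Let $\delta+1<i\le n$, let $P=\{v_1,\ldots,v_{i-1}\}$, and let $b$ be the
number of neighbors of $v_i$ in $P$. Suppose that
$S\subseteq P\setminus\{v_1\}$ and $|S|\le\Delta$, and let $X$ be the set of
vertices in $P\setminus(A\cup S)$ that have a neighbor in $S$. Then
$$
|X|+(b+1)\Delta<m.
$$
\end{lemma}

\begin{proof}
Suppose first that $b\le1$. There are at least $|X|$ edges between $S$ and $X$,
and none of them contains $v_1$. Hence
$$
|X|\le m-D \qquad\text{and}\qquad |X|\le\Delta D.
$$
If $D>2\Delta$, the first bound gives $|X|+2\Delta<m$. If $D\le2\Delta$, the
second gives $|X|+2\Delta\le2\Delta^2+2\Delta<2(\Delta+2)^2-\Delta-1\le m$.

Now suppose that $b\ge2$. By the ordering, every vertex of $P\setminus A$ has
degree at least $d(v_i)\ge b$. So the degrees in $X$ add up to at least $b|X|$,
while those in $S$ add up to at least $|X|$. Also, $v_i$ has at most one
neighbor in $A$, so $v_i$ and $b-1$ of its neighbors have degree at least $b$.
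As the sum of all degrees is less than $2n$, we get
$$
(b+1)|X|<2n \qquad\text{and}\qquad b^2<2n.
$$
Put $r=\sqrt{2n}$, so that $2\le b<r$ and $\delta\le\Delta\le r/2-2$. Then
$$
|X|+(b+1)\Delta+\delta+1\;\le\;
g(b):=\frac{r^2}{b+1}+(b+2)\Bigl(\frac r2-2\Bigr)+1 .
$$
The function $g$ is convex on $[2,r]$, and at the endpoints we have
$g(2)=n-1-(r-6)^2/6$ and $g(r)=n-3-r/(r+1)$. Therefore $g(b)<n$, as required.
\end{proof}

\noindent
{\bf Completing the proof of Theorem \ref{t:main}:}\,
Choose $w\in W$ of degree $\delta$ in $H$. Map $v_1$ to $w$, and map the other
$\delta$ vertices of $A$ onto the neighbors of $w$. This is a packing of $A$,
since $A$ is independent. We add $v_{\delta+2},\ldots,v_n$ one at a time, never
changing the images of the vertices of $A$.

Let $f$ be the current packing of $P=\{v_1,\ldots,v_{i-1}\}$. Pick any
$p\in W\setminus f(P)$, and let
$$
S=\{s\in P:\ f(s)\text{ is adjacent to }p\text{ in }H\}.
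$$
Then $|S|\le\Delta$. Moreover $v_1\notin S$, because all neighbors of $w$ lie
in $f(A)$ and $p$ does not. Define $b$ and $X$ as in Lemma \ref{l:count}. Call
a vertex of $H$ {\em blocked} if it lies in $f(A\cup S\cup X)$, or is adjacent
to the image of one of the $b$ neighbors of $v_i$ in $P$. By the lemma, the
number of blocked vertices is at most
$$
(\delta+1)+\Delta+|X|+b\Delta<n,
$$
so some $q\in W$ is not blocked. Map $v_i$ to $q$. If $q$ was already the image
of a vertex $v\in P$, then move $v$ to $p$; note that $v\notin A\cup S\cup X$.

The new map is injective and is unchanged on $A$. To see that it is a packing,
we need only check the edges of $G$ at $v_i$ and, if it exists, at $v$. Let $y$
be a vertex of $P$ that was not moved.
\begin{itemize}
\item If $v_iy\in E$, then $qf(y)\notin F$, since $q$ is not blocked.
\item If $vy\in E$, then $y\notin S$, since $v\notin A\cup S\cup X$. Hence
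$pf(y)\notin F$.
\item If $v_iv\in E$, then its image $qp$ is not in $F$, since $v\notin S$.
\end{itemize}
We have thus obtained a packing of $P\cup\{v_i\}$, and the step $i=n$ yields a
packing of $V$.
\qed

\section{Tightness of the degree condition}

\noindent
{\it Proof of Proposition \ref{p:tight}.}\,
Since $n=(2\Delta-1)(\Delta+1)$, we may take $H$ to be the disjoint union of
$2\Delta-1$ cliques of order $\Delta+1$. Delete from $K_n$ all edges inside a
set of $2\Delta$ vertices. The resulting graph has an independent set of size
$2\Delta$ and $H$ does not, so it contains no copy of $H$. The number of
deleted edges is $2\Delta^2-\Delta\le2\Delta^2-2=n-\Delta-1$. Hence
$ex(n,H)\ge\binom n2-(n-\Delta-1)=\binom{n-1}{2}+\delta(H)$.
\qed

\section{Concluding remarks}

The proof is a polynomial time algorithm for finding the copy of $H$. Each step
inserts one vertex and moves at most one other.

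The argument also gives the strengthening due to Kostochka, McConvey and Yager
\cite{KMY}. In the notation of Section 2, they show that for large $n$ and
$\Delta\le\sqrt n/60$ a packing of $V$ exists under the weaker assumptions that
$|E|\le n$ and that some vertex $v_1$ of maximum degree has $\delta$ pairwise
nonadjacent non-neighbors. Let $A$ consist of $v_1$ and these $\delta$
vertices, assume only that $\Delta\le\sqrt n/7$, and run the same procedure. It
succeeds provided that $|X|+(b+2)\Delta+1<n$ at every step. If $b\le1$, then
$|X|\le\min\{n-D,\Delta D\}$ as before. The first term suffices when
$D>3\Delta+1$, and the second suffices otherwise, as
$3\Delta^2+4\Delta+1\le8\Delta^2<n$. If $b\ge2$, then $|X|\le2n/3$ as before.
Now $v_i$ and at least $b-\delta-1$ of its neighbors have degree at least $b$,
so $(b-\delta)b\le2n$ and $b\le\sqrt{2n}+\Delta$. Hence
$(b+2)\Delta+1\le(\sqrt{2n}+4\Delta)\Delta<2n/7$, which is enough.

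For $\Delta\ge2$, let $n_0(\Delta)$ be the least integer such that
$ex(n,H)=\binom{n-1}{2}+\delta(H)-1$ for every graph $H$ of order
$n\ge n_0(\Delta)$ with maximum degree $\Delta$ and no isolated vertex. Theorem
\ref{t:main} and Proposition \ref{p:tight} give
$$
2\Delta^2+\Delta\;\le\; n_0(\Delta)\;\le\;2\Delta^2+8\Delta+8 .
$$
We have not tried to optimize the linear term in the upper bound, and leave the
exact value open.
\bigskip

\noindent
{\it Question.}\, Is $n_0(\Delta)=2\Delta^2+\Delta$ for every $\Delta\ge2$?

\end{document}
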